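\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Inda}{\mathsf{Ind}^{a}}
\newcommand{\Proa}{\mathsf{Pro}^{a}}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Tate}{\mathsf{Tate}}
\newcommand{\elTate}{\mathsf{Tate}^{el}}
\newcommand{\nTate}{n\text{-}\mathsf{Tate}}
\newcommand{\pTate}{(n-1)\text{-}\mathsf{Tate}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
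\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Operator ideals and Laurent series objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling, Groechenig and Wolfson showed that the endomorphisms of a countable $n$-Tate object over a split exact category form a cubical algebra in the sense of Beilinson, and that under a generation hypothesis the $n$-Tate category consists of the finitely generated projective modules over one such algebra. We give a short proof. The operator ideals are defined by factorization properties, which makes it immediate that they are ideals. Both assertions then follow from the fact that every object is a retract of an object of iterated Laurent series. We also check, over any idempotent complete exact category, that these are the ideals originally defined by lattices.
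\end{abstract}
\maketitle

Tate's construction of the residue on a curve \cite{Tate} rests on writing an algebra of operators as the sum of two ideals. In 1980 Beilinson \cite{Bei80} extended it to dimension $n$, using the following structure.

\begin{definition}\label{def_cubical}
A \emph{Beilinson $n$-fold cubical algebra} is an associative $k$-algebra $A$ together with two-sided ideals $I_1^{\pm},\ldots,I_n^{\pm}$ satisfying $I_i^{+}+I_i^{-}=A$ for each $i$.
\end{definition}

Beilinson \cite{Bei87} and Kato \cite{Kato} also introduced categories of formal ind-pro limits, now called Tate categories; we recall them in \S\ref{sect_tate}. Braunling, Groechenig and Wolfson related the two notions in \cite[Theorem 1]{BGW}, and our purpose is to give a simpler proof of their result. Below, $k$ is any commutative ring over which $\cC$ is linear, for instance $\ZZ$, and $P_f(R)$ is the category of finitely generated projective right $R$-modules.

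\begin{theorem}[Braunling--Groechenig--Wolfson]\label{thm_main}
Suppose $\cC$ is an idempotent complete split exact category and $n\geq1$.
\begin{enumerate}
\item For each $Y\in\nTate_{\aleph_0}(\cC)$, elementary or not, there are canonical ideals $I_i^{\pm}(Y,Y)$ which make $\End(Y)$ a Beilinson $n$-fold cubical algebra.
\item Suppose there are countably many objects $S_i\in\cC$ such that each object of $\cC$ is a direct summand of a countable direct sum of them. Then for a suitable $X\in\nTate^{el}_{\aleph_0}(\cC)$ and $R:=\End(X)$ there is an exact equivalence
\[
\Hom(X,-):\nTate_{\aleph_0}(\cC)\overset{\sim}{\longrightarrow}P_f(R).
\]
\item The $I_i^{\pm}$ are categorical ideals, and as such they are defined for every exact category $\cC$. Under the equivalence they correspond to the module maps $M\to N$ with image in $N\cdot I_i^{\pm}(X,X)$.
\end{enumerate}
\end{theorem}

See Theorems \ref{thm_cubical} and \ref{thm_modules}. The meaning of the direct sums in (2) is discussed in \S\ref{sect_modules}, where we also show that the hypothesis is necessary.\medskip

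In \cite{BGW} the ideals are defined through the maps induced on quotients of lattices, in the manner of \cite{Bei80} and of Yekutieli's operators on higher local fields \cite{Yek}. It then takes work to see that they are ideals. The proof uses the directedness of the Sato Grassmannian, refinements of lattice factorizations, and a theory of immersive and submersive morphisms which relies on quotients of exact categories. The relation $I_i^++I_i^-=\End(Y)$ is approached by building commuting idempotents along an exhaustion of $Y$. The later account in \cite{BW} refers to \cite{BGW} for the construction, and we know of no other proof.

We make two changes. Firstly, an ideal of any exact category extends to its Ind-objects and its Pro-objects by a factorization condition. This produces all the $I_i^{\pm}$ at once. Secondly, we do not look for idempotents on $Y$. The relation $1\in I_i^++I_i^-$ passes to retracts, and $Y$ is a retract of a Laurent series object, where one just truncates the series. The idempotents sought in \cite[\S6]{BGW} can in fact fail to exist; see Example \ref{ex_node}. This argument occupies \S\S\ref{sect_ideals}--\ref{sect_modules} and uses only the construction of Tate categories. Lattices appear in \S\ref{sect_lattices}, to show that we have not changed the ideals:

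\begin{theorem}\label{thm_compare}
For every idempotent complete exact category $\cC$, split or not, the ideals $I_i^{\pm}$ defined here are those of \cite[\S5]{BGW}.
\end{theorem}

Several ingredients are known, and we reprove them because the proofs are short. Split exactness of the countable Tate categories and the existence of a standard object are due to \cite[Props.\ 5.23, 5.24, 7.4]{TateObj}. Sums of a discrete and a compact part are Drinfeld's starting point in \cite[\S3.2]{Dr}. The truncation operators go back to Tate and Beilinson, and are written out for $R((t_1))\cdots((t_n))$ in \cite[\S6]{BGW}. The passage from a generator to projective modules is the usual Morita argument, as in \cite[\S7]{BGW}.

\section{Tate categories}\label{sect_tate}

All diagrams will be countable, and we drop the subscript $\aleph_0$. This restriction plays no role in \S\ref{sect_ideals}, nor in the proof of Theorem \ref{thm_compare}.

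Let $\cE$ be an essentially small exact category. It embeds in the abelian category $\Lex\,\cE$ of left exact presheaves as an extension-closed full sub-category, and the embedding preserves and reflects exactness \cite[Appendix A]{Buh}. The category $\Inda\cE\subseteq\Lex\,\cE$ consists of the colimits $X=\colim X_\lambda$ of directed diagrams of admissible monics in $\cE$. It is closed under extensions, hence exact, and the maps $X_\lambda\to X$ are admissible monics \cite[Thm.\ 3.7, Lemma 3.11]{TateObj}. We call the $X_\lambda$ the \emph{stages} of $X$. Directed colimits in $\Lex\,\cE$ are computed objectwise, so
\begin{equation}\label{eq_compact}
\text{every morphism $A\to X$ with $A\in\cE$ factors through $X_\lambda$ for all large $\lambda$.}
\end{equation}
Put $\Proa\cE:=(\Inda(\cE^{op}))^{op}$. The stages of a Pro-object are admissible quotients of it.

\begin{definition}[{\cite[\S1]{BGW}}]
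For an exact category $\cD$, let $\elTate\cD$ be the closure of $\Proa\cD$ and $\Inda\cD$ under extensions in $\Inda\Proa\cD$, and let $\Tate\,\cD$ be its idempotent completion. Starting from $0\text{-}\Tate(\cC):=\cC$, put
\[
\nTate^{el}(\cC):=\elTate\cD,\qquad\nTate(\cC):=\Tate\,\cD,\qquad\text{where }\cD:=\pTate(\cC).
\]
\end{definition}

The exact sequences of an idempotent completion are the direct summands of exact sequences of the original category \cite[Prop.\ 6.13]{Buh}. An exact category is \emph{split exact} if all its exact sequences split.

\section{Operator ideals}\label{sect_ideals}

An \emph{ideal} $J$ of an additive category is a collection of subgroups $J(X,Y)\subseteq\Hom(X,Y)$ which is stable under composition with arbitrary morphisms on either side. Thus $J(X,X)$ is a two-sided ideal of the algebra $\End(X)$. Ideals restrict to full sub-categories. They also extend to the idempotent completion: a morphism $(X,p)\to(Y,q)$ belongs to $J$ if the underlying morphism $X\to Y$ does.

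\begin{definition}
Let $\cE$ be an exact category and $J$ an ideal of $\cE$.
\begin{enumerate}
\item We write $[\cE]$ for the morphisms of $\Inda\cE$, or of $\Proa\cE$, which factor through an object of $\cE$.
\item A morphism $f:X\to Y$ of $\Inda\cE$ lies in $\Ind(J)$ if for every $a:A\to X$ with $A\in\cE$ we can write $fa=bu$, where $u:A\to B$ is in $J$ and $b:B\to Y$ is arbitrary. We define $\Pro(J)$ in $\Proa\cE$ dually.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_stages}
The classes $[\cE]$ and $\Ind(J)$ are ideals. A morphism $\colim X_\lambda\to\colim Y_\mu$ lies in $\Ind(J)$ if and only if for each $\lambda$ it induces a morphism $X_\lambda\to Y_\mu$ in $J$ for some $\mu$, or equivalently for all large $\mu$. In particular $\Ind(J)$ restricts to $J$ on $\cE$. The dual statements hold for $\Proa\cE$.
\end{lemma}

\begin{proof}
Stability under composition is part of the definitions. For sums, factor through a direct sum: $bu+b'u'=(b\;\,b')\binom{u}{u'}$. The criterion follows by applying \eqref{eq_compact} to $a$ and to $b$.
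\end{proof}

\begin{definition}\label{def_ideals}
Let $\cD$ be an exact category and $J$ an ideal of $\cD$. Consider the ideals
\[
I^{+}:=[\Proa\cD],\qquad I^{-}:=\Ind([\cD]),\qquad T(J):=\Ind(\Pro(J))
\]
of $\Inda\Proa\cD$, where $[\cD]$ is formed in $\Proa\cD$. Restrict them to $\elTate\cD$ and extend them to $\Tate\,\cD$. Taking $\cD=\pTate(\cC)$, define ideals of $\nTate(\cC)$ by induction on $n$:
\[
I_1^{\pm}:=I^{\pm},\qquad I_i^{\pm}:=T(I_{i-1}^{\pm})\quad\text{for }2\leq i\leq n.
\]
\end{definition}

This involves no choices and no hypothesis on the exact category $\cC$.

\section{Laurent series objects}\label{sect_laurent}

For a family $A=(A_j)_{j\in\ZZ}$ of objects of an exact category $\cD$ put
\[
\Lambda(A):=\bigoplus_{j<0}A_j\;\oplus\;\prod_{j\geq0}A_j=\colim_{r}\,\lim_{s}\bigoplus_{-r\leq j\leq s}A_j\quad\in\elTate\cD.
\]
The infinite sum is the Ind-object formed by the partial sums, and the product is the Pro-object formed by the partial products. One should think of Laurent series whose $j$-th coefficient lies in $A_j$. This is an additive functor $\cD^{\ZZ}\to\elTate\cD$. Iterating it, we get additive functors
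\[
\Lambda_n:\cC^{\ZZ^n}\longrightarrow\nTate(\cC),\qquad\Lambda_0:=\operatorname{id},\quad\Lambda_n(A):=\Lambda\bigl((\Lambda_{n-1}(A_{j,\bullet}))_{j\in\ZZ}\bigr).
\]

\begin{proposition}\label{prop_retract}
If $\cC$ is split exact, then so is $\nTate(\cC)$, and each of its objects is a retract of some $\Lambda_n(A)$.
\end{proposition}

\begin{proof}
Let $\cE$ be split exact. A countable directed set has a cofinal sequence, and all admissible monics of $\cE$ split. Hence every object of $\Inda\cE$ is of the form $\bigoplus_{j\geq0}A_j$ with $A_j\in\cE$. Moreover $\Lex\,\cE$ is the category of all additive presheaves, in which direct sums of representables are projective. So $\Inda\cE$ is split exact. Dually, $\Proa\cE$ is split exact and consists of the products $\prod_{j\geq0}A_j$.

Now induct on $n$, the case $n=0$ being trivial, and let $\cD=\pTate(\cC)$. By the above, $\Inda\Proa\cD$ is split exact. Closing under extensions therefore means closing under finite direct sums, so every object of $\elTate\cD$ is isomorphic to some $\Lambda(B)$. Summands of split sequences split, so $\Tate\,\cD$ is split exact. Each of its objects is a retract of some $\Lambda(B)$. By induction each $B_j$ is a retract of some $\Lambda_{n-1}(A_{j,\bullet})$, and then $\Lambda(B)$ is a retract of $\Lambda_n(A)$.
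\end{proof}

\begin{theorem}\label{thm_cubical}
Suppose $\cC$ is split exact and $Y\in\nTate(\cC)$. Then
\[
I_i^{+}(Y,Y)+I_i^{-}(Y,Y)=\End(Y)\qquad\text{for }i=1,\ldots,n.
\]
\end{theorem}

\begin{proof}
For $A\in\cC^{\ZZ^n}$ let $\pi_i^{+}\in\End(A)$ be the identity on the $A_m$ with $m_i\geq0$ and zero on the others. Put $P_i^{+}:=\Lambda_n(\pi_i^{+})$ and $P_i^{-}:=\Lambda_n(1-\pi_i^{+})=1-P_i^+$. We show by induction on $n$ that $P_i^{\pm}\in I_i^{\pm}$.

Write $\Lambda_n(A)=\Lambda(B)$ with $B_j=\Lambda_{n-1}(A_{j,\bullet})$. The map $P_1^{+}$ factors through the Pro-object $\prod_{j\geq0}B_j$, so it lies in $I^{+}$. On the $r$-th stage, $P_1^{-}$ factors through $B_{-r}\oplus\cdots\oplus B_{-1}$, so it lies in $I^{-}$ by Lemma \ref{lem_stages}. For $i\geq2$, the map $P_i^{\pm}$ acts on each $\bigoplus_{-r\leq j\leq s}B_j$ by the direct sum of the operators $P_{i-1}^{\pm}$ of the $B_j$. This sum lies in $I_{i-1}^{\pm}$ by induction. Lemma \ref{lem_stages}, applied to the limit and then to the colimit, gives $P_i^{\pm}\in T(I_{i-1}^{\pm})=I_i^{\pm}$.

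By Prop.\ \ref{prop_retract} there are maps $\sigma:Y\to\Lambda_n(A)$ and $\rho:\Lambda_n(A)\to Y$ with $\rho\sigma=1_Y$. Hence
\[
1_Y=\rho P_i^{+}\sigma+\rho P_i^{-}\sigma\in I_i^{+}(Y,Y)+I_i^{-}(Y,Y).\qedhere
\]
\end{proof}

\section{Projective modules}\label{sect_modules}

Say that a family $\{S_i\}$ \emph{generates} $\cC$ if every object is a retract of a finite direct sum of its members, repetitions allowed. The hypothesis of Theorem \ref{thm_main}(2) provides a countable generating family. Indeed, the countable sums are formed in $\Inda\cC$, and by \eqref{eq_compact} an object of $\cC$ which is a retract of such a sum is a retract of a finite partial sum. If $\cC$ has countable coproducts, one may use those instead: the coproduct of infinitely many copies of all the $S_i$ then generates $\cC$ by itself.

Given a countable generating family, choose a sequence $G=(G_j)_{j\in\ZZ}$ of its members in which each $S_i$ occurs infinitely often for $j\geq0$ and infinitely often for $j<0$. Put $X_1:=\Lambda(G)$, and let $X_n$ be $\Lambda$ of the constant family with value $X_{n-1}$. This elementary $n$-Tate object is the standard object of \cite[\S7]{BGW}.

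\begin{theorem}\label{thm_modules}
Suppose $\cC$ is split exact with a countable generating family. Let $X:=X_n$, $R:=\End(X)$ and $H:=\Hom(X,-)$.
\begin{enumerate}
\item Every object of $\nTate(\cC)$ is a retract of $X$.
\item The functor $H:\nTate(\cC)\to P_f(R)$ is an exact equivalence.
\item A morphism $f:Y\to Z$ lies in $I_i^{\pm}$ if and only if $Hf$ has image in $HZ\cdot I_i^{\pm}(X,X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) It is enough to treat $n=1$. The induction step is this same case for the split exact category $\pTate(\cC)$ and the generating family $\{X_{n-1}\}$. By Prop.\ \ref{prop_retract} we need only consider an object $\Lambda(A)$. Cut $\ZZ_{\geq0}$ into consecutive finite intervals $F_0,F_1,\ldots$, and $\ZZ_{<0}$ into $F_{-1},F_{-2},\ldots$, taking each so long that $A_j$ is a retract of $G_j':=\bigoplus_{l\in F_j}G_l$. Then $\Lambda(A)$ is a retract of $\Lambda(G')$. Grouping the terms only replaces the diagrams by cofinal sub-diagrams, so $\Lambda(G')\cong\Lambda(G)=X_1$.

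(2) By (1), each $HY$ is a retract of $HX=R$, and so lies in $P_f(R)$. The map $\Hom(Y,Z)\to\Hom_R(HY,HZ)$ is bijective for $Y=X$, hence for every retract $Y$ of $X$. Thus $H$ is fully faithful. A module in $P_f(R)$ is the image of an idempotent on some $R^{r}=H(X^{r})$. This comes from an idempotent on $X^{r}$, which splits, so $H$ is essentially surjective. Both categories are split exact, so $H$ preserves and reflects exactness.

(3) Write $I=I_i^{\pm}$, and choose $\sigma:Z\to X$ and $\rho:X\to Z$ with $\rho\sigma=1_Z$. Any $h\in I(X,Z)$ equals $\rho\circ(\sigma h)$, whence $I(X,Z)=HZ\cdot I(X,X)$. The condition on $Hf$ thus says that $fg\in I$ for all $g:X\to Y$. This holds if $f\in I$. For the converse, take for $g$ a retraction of $X$ onto $Y$ and compose with its section.
\end{proof}

This completes the proof of Theorem \ref{thm_main}.

\begin{remark}
No case of Theorem \ref{thm_main}(2) is lost by our reading of its hypothesis. If $\cC$ is split exact and $\nTate(\cC)\simeq P_f(R)$ for any ring $R$, then $\cC$ has a countable generating family. Since $R$ generates $P_f(R)$, it suffices to descend such a family from $\Tate\,\cD$ to a split exact $\cD$. We may take its members to be $\Lambda(A^{(1)}),\Lambda(A^{(2)}),\ldots$. An object $B\in\cD$ is then a retract of some $\Lambda(A)$ in which each $A_j$ is a finite sum of objects $A_j^{(l)}$. By \eqref{eq_compact} and its dual, $B$ is a retract of some $\bigoplus_{-r\leq j\leq s}A_j$. So the $A_j^{(l)}$ generate $\cD$.
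\end{remark}

\section{Comparison with lattices}\label{sect_lattices}

Let $\cD$ be an idempotent complete exact category. A \emph{lattice} in $X\in\elTate\cD$ is an admissible sub-object $L\into X$ with $L\in\Proa\cD$ and $X/L\in\Inda\cD$. Lattices exist, and the quotient of two nested lattices lies in $\cD$ \cite[Thm.\ 5.6, Prop.\ 6.6]{TateObj}. The next lemma is standard; compare \cite[Prop.\ 2.7]{RelTate}.

\begin{lemma}\label{lem_lattices}
Let $X\in\elTate\cD$.
\begin{enumerate}
\item Every morphism from a Pro-object to $X$ factors through a lattice.
\item If $L$ is a lattice and $L\onto A$ is a stage of $L$, its kernel $K$ is a lattice in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a lattice, write $X/L=\colim Q_\lambda$ with stages in $\cD$, and let $N_\lambda\subseteq X$ be the preimage of $Q_\lambda$. As an extension of $Q_\lambda$ by $L$ it is a Pro-object, and $X/N_\lambda=\colim_\mu Q_\mu/Q_\lambda$ is an Ind-object. So $X=\colim N_\lambda$ is a presentation by lattices, and (1) follows from \eqref{eq_compact}. In (2), $K$ is a Pro-object, and $N_\lambda/K$ lies in $\cD$ because it is an extension of $Q_\lambda$ by $A$. Hence $X/K=\colim N_\lambda/K$ is an Ind-object.
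\end{proof}

Call an ideal $J$ of an exact category \emph{saturated} if $mfe\in J$ implies $f\in J$ whenever $m$ is an admissible monic and $e$ an admissible epic. This notion is self-dual. It imitates the injective and surjective operator ideals of functional analysis \cite{Pie}. In a split exact category every ideal is saturated, so the following lemma is needed only when $\cC$ is not split. It takes the place of the immersive and submersive morphisms of \cite[\S3]{BGW}.

\begin{lemma}\label{lem_saturated}
The ideals $I^{\pm}$ of $\Tate\,\cD$ are saturated. If $J$ is saturated, so is $T(J)$.
\end{lemma}

\begin{proof}
We first show, for any exact category $\cE$ and saturated ideal $J$, that $[\cE]$ and $\Ind(J)$ are saturated in $\Inda\cE$. By \cite[Prop.\ 3.12]{TateObj}, every exact sequence
\[
X'\overset{m}{\into}X\overset{e}{\onto}X''
\]
in $\Inda\cE$ is a directed colimit of exact sequences $X'_\lambda\into X_\lambda\onto X''_\lambda$ in $\cE$ whose terms are stages of $X'$, $X$ and $X''$. Let $f:W\to X'$ and $g:X''\to Y$ be given. We cancel $m$ and $e$ separately.

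If $mf\in[\cE]$, it factors through some $X_\lambda$. The composite $W\to X_\lambda\to X''_\lambda$ vanishes since $X''_\lambda\to X''$ is monic, so $f$ factors through $X'_\lambda$. If $ge\in[\cE]$, it factors through some stage $Y_\mu\subseteq Y$, and so does $g$ because $e$ is epic.

If $mf\in\Ind(J)$, then for a stage $W_\nu$ and large $\lambda$ the composite $W_\nu\to X'_\lambda\into X_\lambda$ lies in $J$, and hence so does $W_\nu\to X'_\lambda$. If $ge\in\Ind(J)$, then for any $\lambda$ and large $\mu$ the composite $X_\lambda\onto X''_\lambda\to Y_\mu$ lies in $J$, and hence so does $X''_\lambda\to Y_\mu$. We conclude by Lemma \ref{lem_stages}.

Together with its dual, this shows that $I^{\pm}$ and $T(J)$ are saturated in $\Inda\Proa\cD$, and therefore in $\elTate\cD$. Finally, let $mfe$ lie in one of these ideals in $\Tate\,\cD$. For suitable $m'$ and $e'$, the maps $m\oplus m'$ and $e\oplus e'$ are isomorphic to an admissible monic and an admissible epic of $\elTate\cD$. Cancelling them from $(m\oplus m')(f\oplus0)(e\oplus e')=mfe\oplus0$ shows that $f\oplus0$, and hence $f$, lies in the ideal.
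\end{proof}

\begin{proposition}\label{prop_lattices}
Let $f:X\to Y$ be a morphism in $\elTate\cD$ and $J$ a saturated ideal of $\cD$.
\begin{enumerate}
\item $f\in I^{+}$ if and only if $f$ factors through a lattice of $Y$.
\item $f\in I^{-}$ if and only if $f$ vanishes on a lattice of $X$.
\item $f\in T(J)$ if and only if, for all lattices $L_1'\into L_1\into X$ and $L_2\into L_2'\into Y$ such that $f$ maps $L_1'$ into $L_2$ and $L_1$ into $L_2'$, the induced morphism $\overline{f}:L_1/L_1'\to L_2'/L_2$ lies in $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is Lemma \ref{lem_lattices}(1).

(2) If $f\in I^{-}$, its restriction to a lattice $L$ factors through an object of $\cD$, hence through a stage of $L$. The kernel of $L$ onto this stage is a lattice on which $f$ vanishes. Conversely, if $f$ vanishes on $L$, it factors through $X/L$. The identity of $X/L$ lies in $I^{-}$, since its stages lie in $\cD$.

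(3) If $f\in T(J)$, then $T(J)$ contains the composite $L_1\to X\to Y\to Y/L_2$, which equals
\[
L_1\onto L_1/L_1'\overset{\overline{f}}{\longrightarrow}L_2'/L_2\into Y/L_2.
\]
By saturation $\overline{f}\in T(J)$, and $T(J)$ restricts to $J$ on $\cD$.

Conversely, assume that all $\overline{f}$ lie in $J$. By Lemma \ref{lem_lattices}(1), a morphism from a Pro-object to $X$ factors through a lattice $L_1$, and $f$ maps $L_1$ into a lattice $L_2'$. It suffices to show that $L_1\to L_2'$ lies in $\Pro(J)$. By Lemma \ref{lem_lattices}(2), each morphism which it induces from a stage of $L_1$ to a stage of $L_2'$ is of the form $\overline{f}$. Now apply Lemma \ref{lem_stages}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_compare}]
In \cite[\S5]{BGW}, the ideals $I_1^{+}$ and $I_1^-$ are defined by the lattice conditions in Prop.\ \ref{prop_lattices}(1) and (2). For $i\geq2$, $I_i^{\pm}$ is defined by the condition in (3) with $J=I_{i-1}^{\pm}$. The extension to non-elementary objects is the same as ours. All our $I_i^{\pm}$ are saturated by Lemma \ref{lem_saturated}, so the two definitions agree by induction on $n$.
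\end{proof}

We end by explaining why we avoided idempotents on general objects. In \cite[\S5]{BGW} an object is called \emph{$n$-sliced} if it has commuting idempotents $P_i^{+}\in I_i^{+}$ with $1-P_i^{+}\in I_i^{-}$. The proof of Theorem \ref{thm_cubical} shows that every $\Lambda_n(A)$ is $n$-sliced, including the standard object $X_n$. In \cite[\S6]{BGW} the same is asserted for all countable $n$-Tate objects over an idempotent complete split exact category, as a step towards Theorem \ref{thm_main}. However, $\rho P_i^{+}\sigma$ need not be idempotent, and an example of Drinfeld shows that the assertion is too strong.

\begin{example}\label{ex_node}
For a field $k$, let
\[
R_0:=\{f\in k[x]\mid f(0)=f(1)\},\qquad M:=\{u\in k[x]((t))\mid u(1,t)=t\,u(0,t)\}.
\]
By \cite[\S3.2.2, \S3.5.3]{Dr}, the topological $R_0$-module $M$ is a direct summand of some $R_0((t))^r$, but it is not the direct sum of a discrete projective module and the dual of one. Countable Tate modules in Drinfeld's sense form a category equivalent to $\Tate(P_f(R_0))$ \cite[Thm.\ 5.30]{TateObj}, so we may regard $M$ as an object of the latter.

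If $M$ were $1$-sliced, we would have $M=M^{+}\oplus M^{-}$ with $1_{M^{\pm}}\in I^{\pm}$. By Prop.\ \ref{prop_lattices}, $M^{+}$ would be a retract of a Pro-object and $M^{-}$ of an Ind-object. They would thus be retracts of $R_0[[t]]$ and of the discrete module $R_0[t]$ respectively, which gives an excluded decomposition.

We may also view $M$ as a constant object of $2\text{-}\elTate(P_f(R_0))$. Then $I_2^{\pm}(M,M)$ is the ideal $I^{\pm}(M,M)$ just considered, by Lemma \ref{lem_stages}. So even an elementary $2$-Tate object need not be $2$-sliced. Its endomorphisms still form a cubical algebra, by Theorem \ref{thm_cubical}.
\end{example}

\end{document}
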